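\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\El}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Symmetric subsets of separated sets]{Symmetric and $2$-co-lacunary subsets of optimal size in noncommutative $L_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\delta$-separated set of $N$ points in the unit ball of the predual of a von Neumann algebra contains $c\log N/\log(4/\delta)$ points which are $2$-co-lacunary with constant $c\delta$ and which, after a translation, form a $K$-symmetric basic sequence. The constants $c$ and $K$ are absolute, and the number of points is optimal up to a constant factor.
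\end{abstract}

\maketitle

\section{Introduction}

A subset of a complex Banach space is $\delta$-separated if its points are at mutual distance at least $\delta$. A finite or infinite sequence $(x_i)$ is \emph{$2$-co-lacunary with constant $\gamma>0$} if
$$\Big\|\sum_i a_ix_i\Big\|\geq\gamma\|a\|_2$$
for all finitely supported scalar sequences $a$. It is \emph{$K$-symmetric} if
$$\Big\|\sum_i\lambda_ia_{\pi(i)}x_i\Big\|\leq K\Big\|\sum_i a_ix_i\Big\|$$
for all such $a$, all permutations $\pi$ and all unimodular scalars $\lambda_i$.

By a theorem of Aldous and Fremlin \cite{AF}, a bounded separated infinite sequence in $L_1(0,1)$ has a $2$-co-lacunary subsequence. R\"abiger \cite{Ra} determined the Banach lattices with this property. Parcet and Randrianantoanina \cite{PR} established it for $L_1(\M)$ when $\M$ is hyperfinite and semifinite, and Sukochev and Zhou \cite{SZ} obtained R\"abiger's characterization for symmetric spaces over such algebras. Recently Huang and Zhu \cite{HZ} proved the Aldous--Fremlin theorem for every von Neumann algebra.

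These results belong with the principle that suitable subsequences behave like exchangeable ones, developed by Aldous \cite{Al} for random variables and by Brunel and Sucheston \cite{BS} for vectors. In the same direction, Junge and Parcet \cite{JP} showed that a subsymmetric sequence in $L_1(\M)$ is symmetric unless its span contains $\ell_1$. All these theorems concern infinite sequences. They do not say how many terms have to be inspected in order to find $k$ good ones. Our main result answers this question, for co-lacunarity and for symmetry at once.

\begin{theorem}\label{main}
There are absolute constants $c,K>0$ with the following property. Let $\M$ be a von Neumann algebra, let $0<\delta\leq1$, and let $\X$ be a $\delta$-separated set of $N\geq2$ points in the unit ball of $L_1(\M)$. Then there exist
$$k\geq c\,\frac{\log N}{\log(4/\delta)}$$
distinct points $x_1,\dots,x_k\in\X$ and an element $z\in L_1(\M)$ such that
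\begin{enumerate}[{\rm(i)}]
\item $(x_i-z)_{i=1}^k$ is $K$-symmetric;
\item $(x_i)_{i=1}^k$ and $(x_i-z)_{i=1}^k$ are $2$-co-lacunary with constant $c\delta$.
\end{enumerate}
\end{theorem}

Apart from the values of $c$ and $K$, neither the number of points nor the constant $c\delta$ can be improved. Indeed, $\X$ may contain only $\log N/\log(1/\delta)$ linearly independent points. The translation in (i) is necessary, and (i) fails in $L_p$ for $p>2$. The theorem is a finite statement, and it complements rather than implies the theorem of \cite{HZ}.

To our knowledge, Theorem \ref{main} is new even for $L_1(0,1)$. The closest finite result we know is that of Astashkin \cite{As}, who, building on work of Kashin, selects about $\log N$ functions that behave like the Rademacher system from $N$ uniformly bounded orthonormal functions. The theorems of Amir and Milman \cite{AM} and Gowers \cite{Go} produce symmetric sequences of linear combinations of the given vectors, not subsets. We note also that a symmetric sequence in $L_1(\M)$ need not be equivalent to any sequence in $L_1(0,1)$; see \cite{GH}.

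The points are chosen at random. Our second result provides the distribution from which they are drawn. Here and below $B=2^{20}$, $\kappa=1/100$, and $(\eps_i)$ are independent random signs.

\begin{theorem}\label{measure}
Let $\X\subset L_1(\M)$ be a finite set with $1/4\leq\|x\|_1\leq1$ for $x\in\X$. Suppose that $m=\log|\X|$ exceeds a certain absolute constant, and let $k\leq m$ be a power of $B$. Then there exist a probability measure $Q$ on $\X$, an element $z\in L_1(\M)$ with $\|z\|_1\leq2$, and a number $1\leq\nu\leq2\sqrt m$ such that the following hold for independent $X,X_1,\dots,X_k$ with law $Q$.
\begin{enumerate}[{\rm(i)}]
\item Every atom of $Q$ has mass at most $e^{-m/2}$.
\item Put $P=cm\nu^{-3\kappa}$, where $c>0$ is absolute. For every $y\in L_1(\M)$, the function
$$\xi_y(x)=\big((1-1/m)\|y\|_1-\|y+x-z\|_1\big)_+$$
satisfies $\E\exp(P\xi_y(X)^2)\leq2$.
\item Put $R(a)=\E_\eps\|\sum_i\eps_i|a_i|X_i\|_1$ and $\mathbf 1=(1,\dots,1)$. With probability at least $3/4$, we have $R(a\circ\pi)\lesssim R(a)$ for all $a\in\mathbb C^k$ and all permutations $\pi$, and
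$$(\nu-1)k/\sqrt m\lesssim R(\mathbf 1)\leq2\nu\sqrt k .$$
\end{enumerate}
\end{theorem}

Assertion (ii) says that adding $X-z$ to a fixed vector can hardly decrease its norm. It is a finite substitute for weak convergence to zero, and we use it as weak convergence is used to prove that spreading models are unconditional \cite{BS}. The estimate deteriorates as $\nu$ grows, but by (iii) the Rademacher averages then grow faster. This trade-off is what allows $k$ to be proportional to $\log N$.

The proof of Theorem \ref{measure} starts from a finite form of the Kadec--Pe\l czy\'nski splitting (see \cite{RaX} for the noncommutative infinite form). The measure $Q$ is then found by almost maximizing a partition function. That correlations can be suppressed at a small cost in entropy is a known idea; see, e.g., \cite{El}. The main operator-theoretic ingredient is an interpolation theorem from \cite{JP}.

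Section \ref{sec2} collects the tools. In Section \ref{sec3} we deduce Theorem \ref{main} from Theorem \ref{measure}, and then discuss its sharpness and some consequences. Theorem \ref{measure} is proved in Section \ref{sec4}.

The letters $c,C$ denote positive absolute constants that may vary from line to line. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ are absolute as well.

\section{Preliminaries}\label{sec2}

\subsection{Noncommutative $L_p$-spaces}
We use Haagerup's spaces $L_p(\M)$, for which we refer to \cite{PX}. They consist of $\tau$-measurable operators affiliated with the core $(\mathcal C,\tau)$ of $\M$, and $L_1(\M)=\M_*$ under the pairing $\tr(fx)$. The dual action $(\theta_s)$ on $\mathcal C$ satisfies $\tau\circ\theta_s=e^{-s}\tau$, and $\theta_s(x)=e^{-s}x$ for $x\in L_1(\M)$. By \cite[Lemma 4.8]{FK}, the generalized singular values with respect to $\tau$ are
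\begin{equation}\label{mu}
\mu_s(x)=\|x\|_1/s,\qquad x\in L_1(\M),\ s>0.
\end{equation}
The norm of the tracial space $L_p(\mathcal C,\tau)$ is written $\|\cdot\|_{p,\tau}$. A \emph{density} is a positive element of $L_1(\M)$ of norm one.

We use three known results.

\begin{enumerate}[{\rm(A)}]
\item (\cite{LP}; see also \cite{PX}.) Any $x_1,\dots,x_k\in L_1(\M)$ can be written as $x_i=u_i+v_i$ with
$$\Big\|\Big(\sum u_iu_i^*\Big)^{1/2}\Big\|_1+\Big\|\Big(\sum v_i^*v_i\Big)^{1/2}\Big\|_1\lesssim\E\Big\|\sum\eps_ix_i\Big\|_1 .$$
Also, $L_1(\M)$ has cotype $2$: $(\sum\|x_i\|_1^2)^{1/2}\lesssim\E\|\sum\eps_ix_i\|_1$.
\item (\cite{BCL}, \cite{RiX}.) In every noncommutative $L_r$-space with $2\leq r<\infty$,
$$\|v+u\|_r^2+\|v-u\|_r^2\leq2\|v\|_r^2+2(r-1)\|u\|_r^2 .$$
\item (\cite[Theorem 1.1]{JP}.) Let $h$ be a faithful density, and let $\Delta_2$ be the completion of $\M$ for the norm $\max\{\|h^{1/2}f\|_2,\|fh^{1/2}\|_2\}$. For $2<r<\infty$ and $f\in\M$,
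$$\|f\|_{[\M,\Delta_2]_{2/r}}\leq C_r\max\{\|h^{1/r}f\|_r,\|fh^{1/r}\|_r\},$$
where $C_r$ depends only on $r$.
\end{enumerate}

\subsection{Ellipsoids}
For a density $h$ and $f\in\M_{sa}$, put $|f|_h=\tr(hf^2)^{1/2}$, and let
$$\El_h=\{y\in L_1(\M)_{sa}:\ |\tr(fy)|\leq|f|_h\text{ for all }f\in\M_{sa}\}.$$
This is the unit ball of a Hilbert norm which dominates $\|\cdot\|_1$. For self-adjoint $x$ and $A>0$, the distance in $L_1(\M)$ from $x$ to $A\El_h$ is attained, and
\begin{equation}\label{dist}
\dist(x,A\El_h)=\sup\{\tr(fx)-A|f|_h:\ f\in\M_{sa},\ \|f\|\leq1\}.
\end{equation}
Indeed, if $D$ is the supremum, then $\tr(fx)\leq D\|f\|+A|f|_h$ on $\M_{sa}$. By the Hahn--Banach theorem, $x$ is the sum of two functionals bounded by $D\|\cdot\|$ and $A|\cdot|_h$, and the second is automatically normal. The other inequality is clear.

\begin{lemma}\label{interp}
Let $h$ be a faithful density, $A\geq1$ and $2<r<\infty$. If $y\in A\El_h$ and $\|y\|_1\leq2$, then
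$$|\tr(fy)|\lesssim C_rA^{2/r}\|h^{1/r}f\|_r,\qquad f\in\M_{sa}.$$
\end{lemma}

\begin{proof}
The functional $y$ has norm at most $2$ on $\M$ and at most $2A$ on $\Delta_2$. Interpolate and apply (C).
\end{proof}

The next lemma is a version for $p=1$ of the noncommutative Rosenthal inequality (compare \cite{JX}). We prove it by a Riesz product and an iteration of the kind used in \cite{HM}.

\begin{lemma}\label{ros}
Let $X,X_1,\dots,X_k$ be independent, with a common finitely supported law on $L_1(\M)_{sa}$. Let $m\geq k$, and suppose that $\rho=k^{-1}\E\|\sum\eps_iX_i\|_1>0$. Then there is a density $h$ such that $\dist(X,12\rho\sqrt m\,\El_h)\leq12\rho$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
For $\M$-valued functions $f$ on the range of $X$, consider the norm
$$[f]=\max\big\{\max_x\|f(x)\|,\ \|m\E f(X)^*f(X)\|^{1/2}\big\}.$$
It satisfies $[ufv]\leq\|u\|[f]\|v\|$ for $u,v\in\M$. Let $\rho'$ be the supremum of $\E\tr(f(X)X)$ over self-adjoint $f$ with $[f]\leq1$. For such an $f$, put
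$$W=\E\cos f(X),\qquad \tilde f=\frac1k\sum_{j=1}^kW^{j-1}(\sin f)W^{k-j}.$$
Then $\tilde f$ is self-adjoint. Since $\|1-W\|\leq1/(2m)$ and $[f-\sin f]\leq1/6$, we have $[f-\tilde f]\leq2/3$. The unitary $V=e^{i\eps_1f(X_1)}\cdots e^{i\eps_kf(X_k)}$ satisfies
$$\E\tr\Big(V\sum_j\eps_jX_j\Big)=ik\,\E\tr(\tilde f(X)X).$$
Hence $\rho'\leq\rho+2\rho'/3$, that is, $\rho'\leq3\rho$.

Now consider
$$\E\tr(f(X)X)+\tr\big(h_0(m^{-1}-\E f(X)^2)\big).$$
This is affine in $h_0\in L_1(\M)_+$. It is concave and upper semicontinuous in $f$ on the weak$^*$ compact convex set of functions whose values are self-adjoint contractions. The supremum over $f$ of the infimum over $h_0$ equals $\rho'$. By the minimax theorem, there is $h_0\geq0$ such that
$$m^{-1}\tr h_0+\E F(X)\leq4\rho,\qquad\text{where}\quad F(x)=\sup_{f=f^*,\,\|f\|\leq1}\big(\tr(fx)-\tr(h_0f^2)\big)\geq0 .$$
Thus $h_0\leq4\rho mh$ for some density $h$, and $F(X)\leq8\rho$ with probability at least $1/2$. If $F(x)\leq8\rho$ and $f$ is a self-adjoint contraction, then $\tr(fx)\leq8\rho+4\rho m|f|_h^2$. Applying this to $f/\max\{1,\sqrt m|f|_h\}$ gives $\tr(fx)\leq12\rho(1+\sqrt m|f|_h)$. It remains to use \eqref{dist}.
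\end{proof}

\subsection{Rademacher averages and the core}
For a $\tau$-measurable operator $y$, let $\rk y$ be the trace of the support of $|y|$, and put
$$\omega(y)=\tau(\min\{|y|^2,1\}).$$
Since $\mu_{s+\rk u}(u+g)\leq\mu_s(g)$, we have
\begin{equation}\label{omega}
\omega(u+g)\leq\rk u+\|g\|_{2,\tau}^2 .
\end{equation}
Equality holds for the \emph{spectral splitting} $y=u+g$, where $g=y\chi_{[0,1]}(|y|)$. By \eqref{mu}, $\omega(x)=2\|x\|_1$ for $x\in L_1(\M)$.

\begin{lemma}\label{core}
Let $x_1,\dots,x_k\in L_1(\M)$ and $R=\E\|\sum\eps_ix_i\|_1$.
\begin{enumerate}[{\rm(i)}]
\item For every projection $p\in\mathcal C$, we have $R\leq\tau(p^\perp)+\sum_i\omega(px_ip)$.
\item There is a projection $q\in\mathcal C$ with $\tau(q)+\sum_i\|q^\perp x_iq^\perp\|_{2,\tau}^2\lesssim R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S=\sum\eps_ix_i$, and let $px_ip=u_i+g_i$ be the spectral splitting. As $\rk(S-pSp)\leq2\tau(p^\perp)$, inequality \eqref{omega} gives
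$$2\|S\|_1=\omega(S)\leq2\tau(p^\perp)+\sum_i\rk u_i+\Big\|\sum_i\eps_ig_i\Big\|_{2,\tau}^2 .$$
Take expectations.

(ii) With $u_i,v_i$ from (A), put $h_1=(\sum u_iu_i^*)^{1/2}$, $h_2=(\sum v_i^*v_i)^{1/2}$ and $q=\chi_{(1,\infty)}(h_1)\vee\chi_{(1,\infty)}(h_2)$. By \eqref{mu}, $\tau(q)\leq\|h_1\|_1+\|h_2\|_1$ and
$$\sum_i\|q^\perp u_i\|_{2,\tau}^2\leq\tau\big(h_1^2\chi_{[0,1]}(h_1)\big)=\|h_1\|_1 .$$
In the same way, $\sum_i\|v_iq^\perp\|_{2,\tau}^2\leq\|h_2\|_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

In this section we take Theorem \ref{measure} for granted. We first record two facts that hold in every normed space. The second is a finite form of \cite[Lemma 2]{AF}.

\begin{lemma}\label{local}
Let $\X$ be a $\delta$-separated set of $N$ points in the unit ball, and let $J=\lfloor\log_2(4/\delta)\rfloor$. Then, for some $\rho\geq\delta/2$, there is a ball of radius $\rho$ which contains a $\rho/2$-separated subset of $\X$ with at least $N^{1/J}$ points.
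\end{lemma}

\begin{proof}
Let $N_j$ be the largest number of points of $\X$ in a closed ball of radius $2^{-j}$. Then $N_0=N$ and $N_J=1$, so $N_j/N_{j+1}\geq N^{1/J}$ for some $j<J$. Put $\rho=2^{-j}$, and take a maximal $\rho/2$-separated subset of $N_j$ points of $\X$ lying in a ball of radius $\rho$.
\end{proof}

\begin{lemma}\label{halves}
Let $(y_i)_{i=1}^k$ be $2$-co-lacunary with constant $\gamma$, let $z$ be a vector, and let $I,I'$ partition $\{1,\dots,k\}$. Then one of $(y_i+z)_{i\in I}$ and $(y_i+z)_{i\in I'}$ is $2$-co-lacunary with constant $\gamma/2$.
\end{lemma}

\begin{proof}
Otherwise there are $a,a'$, supported in $I,I'$ respectively, which violate the two inequalities. The sums $\sum a_i$ and $\sum a_i'$ cannot vanish, so we may scale both to be $1$. Then $z$ cancels in the difference, and
$$\gamma(\|a\|_2^2+\|a'\|_2^2)^{1/2}\leq\Big\|\sum(a_i-a_i')y_i\Big\|<\frac\gamma2(\|a\|_2+\|a'\|_2),$$
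which is impossible.
\end{proof}

In the setting of Theorem \ref{measure}, write $S(a)=\sum_{i=1}^ka_i(X_i-z)$. For $\sigma\subset\{1,\dots,k\}$, let $a_\sigma=a\chi_\sigma$.

\begin{lemma}\label{removal}
Suppose that $k\leq m/2$. Fix $\sigma$ and a vector $a\in\mathbb C^k$ with at most $n$ nonzero coordinates. With probability at least $1-e^{-n}$,
\begin{equation}\label{rem}
\|S(a_\sigma)\|_1\leq2\|S(a)\|_1+3\sqrt{n/P}\,\|a-a_\sigma\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Start from $S(a_\sigma)$ and add the remaining nonzero terms one at a time. If $y$ is the current sum, then $y$ is independent of the next point $X_i$, and
$$\|y+a_i(X_i-z)\|_1\geq(1-1/m)\|y\|_1-|a_i|\xi_i,\qquad\xi_i=\xi_{y/a_i}(X_i).$$
Therefore $\|S(a)\|_1\geq\frac12\|S(a_\sigma)\|_1-\sum|a_i|\xi_i$. By Theorem \ref{measure}(ii) and successive conditioning, $\E\exp(P\sum\xi_i^2)\leq2^n$. Thus $\sum\xi_i^2\leq2n/P$ with probability at least $1-e^{-n}$, and the Cauchy--Schwarz inequality gives \eqref{rem}.
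\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\log N/\log(4/\delta)$ is below an absolute constant, take $k=1$, $z=0$ and a point of norm at least $\delta/2$.

Otherwise apply Lemma \ref{local}, translate and rescale, and discard the point of norm less than $1/4$ if there is one. We obtain a $1/2$-separated set to which Theorem \ref{measure} applies, with $m\gtrsim\log N/\log(4/\delta)$. Let $k$ be the largest power of $B$ not exceeding $c_1m$. We will fix absolute constants in the following order: a small $\alpha$, a large $\nu_0$, a small $c_1$, and a lower bound for $m$. We shall prove that, with positive probability, the conclusion of Theorem \ref{measure}(iii) holds and
\begin{equation}\label{goal}
\|S(a)\|_1\approx R(a)\gtrsim\|a\|_2\qquad\text{for all }a\in\mathbb C^k .
\end{equation}
After undoing the scaling and the translation, Lemma \ref{halves} then gives the theorem for one half of the chosen points.

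By Theorem \ref{measure}(i), with probability at least $0.99$ the $X_i$ are distinct and $\|X_i-z\|_1\geq1/4$ for all $i$. Suppose that this and the conclusion of Theorem \ref{measure}(iii) hold. Put $R_z(a)=\E_\eps\|S(\eps a)\|_1$. By cotype $2$, both $R(a)$ and $R_z(a)$ are $\gtrsim\|a\|_2$. Since $\|z\|_1\leq2$, the contraction principle and the triangle inequality give
\begin{equation}\label{RRz}
R_z(a)\approx R(a)\gtrsim\|a\|_2 .
\end{equation}

\textbf{Step 1: two nets.} Let $\gamma=\alpha/(\nu\sqrt k)$, and let $\mathcal N$ be the set of $a\in\gamma(\mathbb Z+i\mathbb Z)^k$ with $\|a\|_2\leq1$. For $1\leq u\leq k$, consider the pairs $(a,\sigma)$ in which $a\in\mathcal N$ has at most $u$ nonzero coordinates and $\sigma\subset\operatorname{supp}a$. By comparing volumes, their number is at most
$$\binom ku2^u\Big(\frac{C}{\gamma\sqrt u}\Big)^{2u}\leq\Big(\frac{C_1\nu k}{\alpha u}\Big)^{2u},$$
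where $C_1\geq10$ is absolute. Put $n_u=3u\log(C_1\nu k/(\alpha u))$. By Lemma \ref{removal}, with probability at least $9/10$ all these pairs satisfy \eqref{rem} with $n=n_u$. We use this for $u=k$ and for $u=s$, where
$$s=k\quad\text{if }\nu\leq\nu_0,\qquad s=\lceil k\nu^{-4\kappa}\rceil\quad\text{if }\nu>\nu_0 .$$
Fix an outcome for which all the events mentioned so far occur.

\textbf{Step 2: the error terms.} Given $a\in\mathbb C^k$, let $H$ consist of the indices of $s$ largest coordinates of $|a|$. We claim that, for suitable $\nu_0$ and $c_1$,
\begin{equation}\label{errors}
\sqrt{n_k/P}\,\|a-a_H\|_2\leq\alpha R(a),\qquad\sqrt{n_s/P}\leq\alpha .
\end{equation}
The first inequality is trivial if $\nu\leq\nu_0$. Let $\nu>\nu_0\geq2$. We have $\min_{i\in H}|a_i|\geq k^{-1/2}\|a-a_H\|_2$, while $R(\chi_H)\gtrsim(s/k)R(\mathbf 1)$ by Theorem \ref{measure}(iii) and the triangle inequality. Hence
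$$R(a)\gtrsim\nu^{1-4\kappa}\sqrt{k/m}\,\|a-a_H\|_2 .$$
On the other hand, $n_k/P\lesssim(k/m)\nu^{3\kappa}\log(C_1\nu/\alpha)$. So the first inequality holds when $\nu_0$ is large in terms of $\alpha$, whatever the value of $c_1$.

For the second, note that $\nu\leq2\sqrt m$ gives $k\nu^{-4\kappa}\geq1$ for large $m$. Thus $n_s/P\lesssim c_1\nu^{-\kappa}\log(C_1\nu/\alpha)$ if $\nu>\nu_0$, and $n_s/P\lesssim c_1\nu_0^{3\kappa}\log(C_1\nu_0/\alpha)$ otherwise. It suffices to take $c_1$ small.

\textbf{Step 3: unconditionality.} Let $\Lambda=\sup_{a\neq0}\|S(a)\|_1/R_z(a)$, which is finite. Take $a$ with $\|a\|_2=1$, and round the real and imaginary parts of its coordinates towards zero to obtain $\hat a\in\mathcal N$. Let $H$ be as in Step 2 and let $\sigma$ be arbitrary. By Step 1 and \eqref{errors},
\begin{align*}
\max\{\|S(\hat a_{H\cup\sigma})\|_1,\|S(\hat a_H)\|_1\}&\leq2\|S(\hat a)\|_1+3\alpha R(a),\\
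\|S(\hat a_{H\setminus\sigma})\|_1&\leq2\|S(\hat a_H)\|_1+3\alpha .
\end{align*}
Since $\hat a_\sigma=\hat a_{H\cup\sigma}-\hat a_{H\setminus\sigma}$, it follows from \eqref{RRz} that
$$\|S(\hat a_\sigma)\|_1\leq6\|S(\hat a)\|_1+C\alpha R_z(a).$$
Moreover, for every $\sigma$,
$$\|S(a_\sigma-\hat a_\sigma)\|_1\lesssim\Lambda\gamma R(\mathbf 1)\leq2\Lambda\alpha\lesssim\Lambda\alpha R_z(a).$$
Every choice of signs can be written as $\eps a=2a_\sigma-a$. Consequently,
\begin{equation}\label{signs}
\|S(\eps a)\|_1\leq13\|S(a)\|_1+C\alpha(1+\Lambda)R_z(a)
\end{equation}
for all $a$ and all signs, with $C$ independent of $\alpha$, $\nu_0$ and $c_1$.

Interchange $a$ and $\eps a$ in \eqref{signs} and average over the signs. This gives $\Lambda\leq13+C\alpha(1+\Lambda)$, so $\Lambda\leq14$ if $\alpha$ is small. Averaging \eqref{signs} as it stands gives $R_z(a)\leq26\|S(a)\|_1$ if $\alpha$ is small. Together with \eqref{RRz}, this proves \eqref{goal}.
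\end{proof}

We close the section with examples showing that Theorem \ref{main} is sharp, and with some consequences.

Let $\delta\leq1/2$. The unit ball of a real $d$-dimensional subspace contains a $\delta$-separated set of $N\geq\delta^{-d}$ points. A $2$-co-lacunary sequence in this set is linearly independent, so its length is at most $\log N/\log(1/\delta)$.

Let $r_j\in L_1(0,1)$ be the Rademacher functions. The set $\{\delta r_j\}_{j\leq N}$ shows that the constant in (ii) cannot exceed $\delta$. The set $\{(1+r_j)/2\}_{j\leq N}$ shows that $z$ cannot be omitted in (i): a sum of $k$ of its elements has norm $k/2$, while an alternating sum has norm $\lesssim\sqrt k$.

Let $2<p<\infty$, and give $\{1,\dots,d\}$ the uniform probability. The cube $\{-1,1\}^d$ contains $e^{cd}$ points that are $1/2$-separated in $L_1$, and hence in $L_p$. If (i) held in $L_p$, the differences $x_{2i}-x_{2i-1}$ would be uniformly unconditional. By Khintchine's inequality, they would span a uniformly Euclidean subspace of $\ell_p^d$ of dimension proportional to $d$. But such subspaces have dimension $O(d^{2/p})$; see \cite{FLM}.

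The following statement is immediate from Theorem \ref{main}, because $z$ cancels in differences.

\begin{corollary}\label{cor}
Let $Z$ be isomorphic to a subspace of the predual of a von Neumann algebra. There are $c_Z,K_Z>0$ such that, for $0<\delta\leq1$, every $\delta$-separated set of $N\geq2$ points in the unit ball of $Z$ contains a sequence $(x_i)$ of length at least $c_Z\log N/\log(4/\delta)$ which is $2$-co-lacunary with constant $c_Z\delta$, and for which $(x_{2i}-x_{2i-1})$ is $K_Z$-symmetric.
\end{corollary}

This applies to duals of $C^*$-algebras. By \cite{Ju}, it applies to the Schatten classes and to the $L_p$-spaces of finite traces for $1<p<2$. By \cite[Lemma 38]{JSZ} and the reduction in \cite[Section 2.2]{SZ}, it also applies to $(L_1+L_2)(\M)$ for hyperfinite semifinite $\M$ acting on a separable Hilbert space. Hence, in the symmetric spaces $E(\M)\subset(L_1+L_2)(\M)$ studied in \cite{SZ}, any $N$ points of the unit ball that are $\delta$-separated in $(L_1+L_2)(\M)$ contain a $2$-co-lacunary sequence of length proportional to $\log N$, with constants independent of $N$.

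\section{Proof of Theorem \ref{measure}}\label{sec4}

We may assume that $\X$ consists of self-adjoint elements. Indeed, the map
$$\iota(x)=\frac12\begin{pmatrix}0&x\\x^*&0\end{pmatrix}$$
is a real-linear isometry into $L_1(M_2(\M))_{sa}$, and the off-diagonal projection onto its range is contractive. Suppose that the theorem holds for $\iota(\X)$, with a self-adjoint centre $\tilde z$ and with (ii) known for self-adjoint $y$. Define $z$ by taking $\iota(z)$ to be the off-diagonal part of $\tilde z$. Then (ii) for $y\in L_1(\M)$ follows from (ii) for $\iota(y)+\tilde z-\iota(z)$, whose norm is at least $\|y\|_1$.

So from now on all elements of $L_1(\M)$ are self-adjoint. After cutting by the supports of the elements of $\X$, we may also assume that $\M$ is $\sigma$-finite. This last reduction is needed only for Lemma \ref{interp}, and we use it in the following way: for the application of that lemma we compress to a $\sigma$-finite corner supporting the density concerned, while the rest of the argument takes place in $\M$.

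\subsection{A finite splitting}
Say that $\A\subset\X$ is \emph{of type $(A,D)$} if there is a density $h$ such that $\dist(x,A\El_h)\leq D$ for all $x\in\A$.

Consider the pairs $(\A_0,\nu)$ in which $\nu\in[1,2\sqrt m]$ is a power of $2$ and $\A_0\neq\emptyset$ is of type $(\nu,\nu/\sqrt m)$. Choose one that maximizes
$$\log|\A_0|+\tfrac14m\nu^{-\kappa}.$$
The whole set $\X$ is allowed when $\nu\geq\sqrt m$, so $\log|\A_0|\geq3m/4$. Put $\Delta=\frac14(2^\kappa-1)m\nu^{-\kappa}$. If $\nu\geq2$, then by maximality
\begin{equation}\label{minimal}
\text{every set of type }\big(\tfrac\nu2,\tfrac{\nu}{2\sqrt m}\big)\text{ has at most }e^{-\Delta}|\A_0|\text{ elements.}
\end{equation}

Let $\eta=1/100$ and $b=c_0m\nu^{-2\kappa}$. Start with $(\A,A,D)=(\A_0,\nu,\nu/\sqrt m)$. As long as $D>m^{-1/2}$ and $\A$ has a subset of type $(4A,(1-\eta)D)$ with at least $e^{-b}|\A|$ elements, pass to that subset and to these new parameters. The procedure stops after $J\leq1+100\log\nu$ steps. We fix the absolute constant $c_0$ so small that $(J+2)b\leq\Delta$. The final triple satisfies
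\begin{equation}\label{sizes}
|\A|\geq e^{2b-\Delta}|\A_0|,\qquad1\leq A\leq4\nu^{140},\qquad D/A\leq m^{-1/2}.
\end{equation}
In addition, if $D>m^{-1/2}$, then
\begin{equation}\label{gap}
\text{every subset of $\A$ of type }(4A,(1-\eta)D)\text{ has fewer than }e^{-b}|\A|\text{ elements.}
\end{equation}
Note that $m^{1-\kappa}\lesssim b\leq m$.

Let $h$ be a density showing that $\A$ is of type $(A,D)$. For $x\in\A$, write
$$x=T(x)+U(x),\qquad T(x)\in A\El_h,\qquad\|U(x)\|_1\leq\min\{D,1\}.$$
Then $\|T(x)\|_1\leq2$. Choose a density $\tilde h\geq h/2$ whose support $e_0$ dominates the supports of the finitely many $T(x)$. It is faithful on $e_0\M e_0$, and $T(x)\in\sqrt2A\El_{\tilde h}$. Apply Lemma \ref{interp} in this corner with $r=56000$. By \eqref{sizes}, $A^{2/r}\lesssim\nu^{\kappa/2}$, and so
\begin{equation}\label{N0}
|\tr(fT(x))|\leq N_0(f):=C\nu^{\kappa/2}\|\tilde h^{1/r}e_0fe_0\|_r\leq C\nu^{\kappa/2}\|f\|
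\end{equation}
for all $f\in\M_{sa}$ and $x\in\A$.

\subsection{Construction of the measure}
Write $k=B^n$, and divide $\{1,\dots,k\}$ into the blocks $I_0=\{1\}$ and $I_j=(B^{j-1},B^j]$, $1\leq j\leq n$. Consider the nonincreasing vectors with first coordinate $1$ that are constant on each block and take values in $\{1,B^{-1},\dots,B^{-n}\}$. A \emph{profile} is such a vector divided by its Euclidean norm. There are at most $4^n\leq m^{1/10}$ profiles.

Let $t=60$. For a profile $a$, a projection $p\in\mathcal C$ with $\tau(p^\perp)<\infty$, and $x\in\A$, define
\begin{gather*}
y_i(x)=a_i\,pxp,\qquad g_i(x)=y_i(x)\chi_{[0,1]}(|y_i(x)|),\qquad\Gamma_a(p,x)=\tau(p^\perp)+\sum_{i=1}^k\omega(y_i(x)),\\
w_i(x)=\omega(y_i(x))+m^{-2},\qquad w_i'(x)=\omega(ty_i(x))+m^{-2},\qquad\varphi_i(x)=g_i(x)^2/w_i(x).
\end{gather*}
The quantities indexed by $i$ depend only on the block containing $i$. Both $w_i$ and $w_i'$ take values in $[m^{-2},m^2]$. Let $\ell=\log m$, and let $\ell'$ be the conjugate exponent. Since $\|\varphi_i(x)\|_{1,\tau}\leq1$ and $\|\varphi_i(x)\|_\infty\leq m^2$, we have $\|\varphi_i(x)\|_{\ell',\tau}\leq e^2$.

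By a \emph{statistic} we mean a weight $\beta>0$, a real vector space $\mathcal V$ with a seminorm $N$ satisfying
$$N(v+u)^2+N(v-u)^2\leq2N(v)^2+2LN(u)^2$$
for a specified $L$, and linear functionals $\psi(x)$ on $\mathcal V$, $x\in\A$, with $|\langle v,\psi(x)\rangle|\leq N(v)$. Given a projection $p_a$ for each profile $a$, we use the following statistics. The values of $L$ come from (B).
\begin{itemize}
\item The statistic $\psi(x)=T(x)$ on $(\M_{sa},N_0)$, with $L=r$ and $\beta=b$.
\item For each profile and block, $\log w_i(x)/(2\ell)$ and $\log w_i'(x)/(2\ell)$ on $\mathbb R$, with $L=1$ and $\beta=m^{1/10}$.
\item For each profile and block, $\varphi_i(x)$ on $L_\ell(\mathcal C,\tau)_{sa}$, with $N=e^2\|\cdot\|_{\ell,\tau}$, $L=\ell$ and $\beta=m^{1/10}$.
\end{itemize}
Choose in addition a vector $v\in\mathcal V$ for each statistic, and put
$$F(x)=\sum_{\text{statistics}}\Big(\langle v,\psi(x)\rangle-\frac{N(v)^2}\beta\Big)-m^{1/5}\sum_a\Gamma_a(p_a,x),\qquad Z=\frac1{|\A|}\sum_{x\in\A}e^{F(x)}.$$
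Each term of the first sum is at most $\beta/4$, so $F\leq b/4+Cm^{1/5}\log m$. For $v=0$ and $p_a=1$ we have $\Gamma_a\leq2\sqrt m$, and hence $Z\geq\exp(-2m^{4/5})$.

Fix projections and vectors for which $Z$ is at least $e^{-1}$ times its supremum over all choices, and define
$$Q(\{x\})=\frac{e^{F(x)}}{Z|\A|}\quad(x\in\A),\qquad z=\E T(X).$$
For large $m$ we have
\begin{equation}\label{atoms}
Q(\{x\})\leq e^{b/2}/|\A|.
\end{equation}
Since $\Delta\leq m/4$, this and \eqref{sizes} prove Theorem \ref{measure}(i). Also $\|z\|_1\leq2$ and $z\in A\El_h$.

\begin{lemma}\label{gibbs}
\begin{enumerate}[{\rm(i)}]
\item For every statistic and every $u\in\mathcal V$,
$$\E\exp\langle u,\psi(X)-\E\psi(X)\rangle\leq\exp(2+2LN(u)^2/\beta).$$
Consequently, for $s>0$, the probability that $|\langle u,\psi(X)-\E\psi(X)\rangle|>sN(u)$ is at most $2e^2\exp(-\beta s^2/(8L))$.
\item Put $G_a=\E\Gamma_a(p_a,X)$. For every projection $p$ with $\tau(p^\perp)<\infty$,
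$$G_a\leq\E\Gamma_a(p,X)+m^{-1/20}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $F'$ corresponds to any other choice of projections and vectors, then
$$\E\exp(F'(X)-F(X))\leq e.$$
Replacing one vector $v$ by $v\pm u$, we get
$$\E e^{\pm\langle u,\psi(X)\rangle}\leq\exp\big(1+(N(v\pm u)^2-N(v)^2)/\beta\big).$$
Multiply these two inequalities and apply Jensen's inequality to the one with the minus sign. This gives the first claim in (i), and Markov's inequality gives the second.

For (ii), replace $p_a$ by $p$, and replace the vectors of the $3(n+1)$ statistics attached to $a$ by zero. By Jensen's inequality,
$$m^{1/5}\big(G_a-\E\Gamma_a(p,X)\big)\leq1+(n+1)m^{1/10}.$$
Since $n\leq\log m$, this suffices for large $m$.
\end{proof}

\subsection{Proof of assertion (ii)}
Let $y\neq0$ be self-adjoint, and let $g\in\M$ be a self-adjoint unitary with $y=g|y|=|y|g$. For every $x\in\A$, testing against $g$ gives
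\begin{equation}\label{trivial}
\|y+x-z\|_1\geq\|y\|_1+\tr(g(T(x)-z))-\min\{D,1\}.
\end{equation}
We show that the last term can be dropped for most $x$. Put
$$h'=\tfrac13\big(h+ghg+|y|/\|y\|_1\big).$$

\begin{lemma}\label{singular}
If $x\in\A$ and $\dist(x,4A\El_{h'})>(1-\eta)D$, then
$$\|y+x-z\|_1\geq(1-1/m)\|y\|_1+\tr(g(T(x)-z)).$$
\end{lemma}

\begin{proof}
Write $T=T(x)$ and $U=U(x)$. By \eqref{dist}, there is a self-adjoint contraction $f$ with $\tr(fx)\geq(1-\eta)D+4A|f|_{h'}$. Since $|\tr(fT)|\leq\sqrt3A|f|_{h'}$ and $\tr(fU)\leq D$, we obtain
\begin{equation}\label{f}
\tr(fU)\geq(1-\eta)D,\qquad A|f|_{h'}\leq\eta D/2 .
\end{equation}
Let $u=(1-f^2)^{1/2}$ and $w=1-u$, so that $0\leq w\leq f^2$. The operator
$$V=ugu+f^3=\begin{pmatrix}u&f\end{pmatrix}\begin{pmatrix}g&0\\0&f\end{pmatrix}\begin{pmatrix}u\\f\end{pmatrix}$$
is a self-adjoint contraction. We test $U$, $T-z$ and $y$ against it.

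First, $\tr(fU)^2\leq D\tr(f^2|U|)$ by the Cauchy--Schwarz inequality. So $\tr(u^2|U|)\leq2\eta D$ by \eqref{f}, and therefore $\|uU\|_1\leq\sqrt{2\eta}\,D$. As $V=f+ugu-fu^2$, we get
$$\tr(VU)\geq(1-\eta-2\sqrt{2\eta})D\geq D/2 .$$

Second, $V-g=-ugw-wg+f^3$, whence
$$|V-g|_h=\|(V-g)h^{1/2}\|_2\leq2|f|_h+|f|_{ghg}\leq6|f|_{h'} .$$
Since $T-z\in2A\El_h$, it follows from \eqref{f} that
$$\tr(V(T-z))\geq\tr(g(T-z))-6\eta D .$$

Third, $V=g-wg-gw+wgw+f^3$. Here $\tr(wgy)=\tr(gwy)=\tr(w|y|)$, while $\pm wgw\leq f^2$ and $\pm f^3\leq f^2$. Hence, by \eqref{f} and \eqref{sizes},
$$\tr(Vy)\geq\|y\|_1-4\tr(f^2|y|)\geq(1-12|f|_{h'}^2)\|y\|_1\geq(1-1/m)\|y\|_1 .$$
Adding the three estimates proves the lemma.
\end{proof}

If $D\leq m^{-1/2}$, let $\mathcal B=\emptyset$. Otherwise let $\mathcal B$ be the set of $x\in\A$ that fail the hypothesis of Lemma \ref{singular}. By \eqref{gap} and \eqref{atoms}, $Q(\mathcal B)\leq e^{-b/2}$. By \eqref{trivial} and Lemma \ref{singular},
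$$\xi_y(x)\leq|\tr(g(T(x)-z))|+m^{-1/2}+\chi_{\mathcal B}(x).$$
In the Orlicz space over $Q$ defined by $\exp(s^2)-1$, each term on the right has norm $\lesssim\nu^{\kappa/2}b^{-1/2}$. For the first term this follows from Lemma \ref{gibbs}(i) and \eqref{N0}, and for the other two it is immediate. Since $b\nu^{-\kappa}=c_0m\nu^{-3\kappa}$, assertion (ii) follows.

\subsection{Proof of assertion (iii)}
From now on, the quantities attached to a profile $a$ are formed with $p=p_a$. Let $\mathcal G$ be the set of $x\in\A$ at which, for all profiles and all $i$, both $\log w_i$ and $\log w_i'$ are within $1$ of their means. By Lemma \ref{gibbs}(i), $Q(\mathcal G)\geq1-m^{-10}$ for large $m$.

Put $\bar w_i=\E w_i(X)$ and $\bar w_i'=\E w_i'(X)$. As $m^{-2}\leq w_i\leq m^2$, the ratio $\bar w_i/\exp(\E\log w_i(X))$ lies in $[1,3]$, and the same holds for $w_i'$. Thus
\begin{equation}\label{conc}
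\bar w_i/9\leq w_i(x)\leq3\bar w_i,\qquad\bar w_i'/9\leq w_i'(x),\qquad x\in\mathcal G .
\end{equation}
We have $\sum_i\bar w_i\leq G_a+1/m$. By cotype $2$, Lemma \ref{core}(i), and Lemma \ref{gibbs}(ii) with $p=1$,
\begin{equation}\label{G}
1\lesssim\E R(a)\leq G_a\leq3\sqrt m .
\end{equation}
Let $\Omega_0$ be the event that $X_1,\dots,X_k\in\mathcal G$. On $\Omega_0$, Lemma \ref{core}(i) and \eqref{conc} give
\begin{equation}\label{upper}
R(a\circ\pi)\lesssim G_a\qquad\text{for all profiles $a$ and all permutations }\pi .
\end{equation}
The next lemma supplies the reverse estimate, simultaneously for all permutations.

\begin{lemma}\label{lower}
There is an absolute constant $\zeta>0$ such that, for every profile $a$, the event
$$\Omega_a=\Omega_0\cap\{\min\nolimits_\pi R(a\circ\pi)\leq\zeta G_a\}$$
has probability at most $1/m$.
\end{lemma}

\begin{proof}
Write $p=p_a$ and $G=G_a$, and suppose that $\Omega_a$ has probability greater than $1/m$. On $\Omega_a$, choose a rearrangement $Y_1,\dots,Y_k$ of $X_1,\dots,X_k$ such that $\E_\eps\|\sum\eps_ia_iY_i\|_1\leq\zeta G$. We regard the $Y_i$ as random variables under the conditional probability given $\Omega_a$, and denote the corresponding expectation by $\E'$. The symbol $o(1)$ refers to $m\to\infty$, uniformly in all other data.

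\textbf{Step 1: rearranging costs little entropy.} The law of $(Y_1,\dots,Y_j)$ is at most $mk^jQ^{\otimes j}$. Let $Q_i$ be the conditional law of $Y_i$ given $Y_1,\dots,Y_{i-1}$, and let $K_i$ be its relative entropy with respect to $Q$. By the chain rule,
$$\sum_{i\leq j}\E'K_i\leq(j+1)\log m .$$
A block with last element $j$ has at least $j/2$ elements. So the average of $\E'K_i$ over each block is at most $4\ell$.

Combine the entropy inequality $\int f\,dQ_i\leq K_i+\log\int e^f\,dQ$ with Lemma \ref{gibbs}(i), and optimize over multiples of $u$. This gives
$$\Big\|\int\varphi_i\,dQ_i-\int\varphi_i\,dQ\Big\|_{\ell',\tau}\lesssim m^{-1/20}\big(\ell(K_i+2)\big)^{1/2}.$$
Write $\sum_i\bar w_i\varphi_i(Y_i)=\Phi_1+\Phi_2+\Phi_3$, where
$$\Phi_1=\sum_i\bar w_i\int\varphi_i\,dQ,\qquad\Phi_2=\sum_i\bar w_i\int\varphi_i\,d(Q_i-Q),$$
and $\Phi_3$ is the remaining sum of martingale differences. Since $\bar w_i$ is constant on blocks, Jensen's inequality gives $\E'\|\Phi_2\|_{\ell',\tau}\lesssim Gm^{-1/20}\ell$. Since $\|\varphi_i(x)\|_{2,\tau}^2\leq1/w_i(x)$ and $Y_i\in\mathcal G$, orthogonality and \eqref{conc} give $\E'\|\Phi_3\|_{2,\tau}^2\leq9\sum\bar w_i\lesssim G$. We can therefore fix an outcome in $\Omega_a$ for which
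\begin{equation}\label{Phi}
\|\Phi_2\|_{\ell',\tau}=o(1)G,\qquad\|\Phi_3\|_{2,\tau}\lesssim\sqrt G .
\end{equation}

\textbf{Step 2: a small projection carries much mass.} Let $q$ be the projection given by Lemma \ref{core}(ii) for the elements $a_iY_i$. Let $q_0$ be the left support of $pq$, and let $p_0=p-q_0$. Then $q_0\leq p$, $\tau(q_0)\leq\tau(q)$ and $p_0\leq q^\perp$. Abbreviate $y_i=y_i(Y_i)$ and $g_i=g_i(Y_i)$, and put $u_i=y_i-g_i$. We have
\begin{equation}\label{small}
\tau(q_0)+\sum_i\|p_0y_ip_0\|_{2,\tau}^2\lesssim\zeta G .
\end{equation}
Consider the decomposition
$$y_i=(u_i-p_0u_ip_0)+(g_i-p_0g_ip_0)+p_0y_ip_0 .$$
Here $\rk(u_i-p_0u_ip_0)\leq2\omega(y_i)$ and $\|g_i-p_0g_ip_0\|_{2,\tau}^2\leq2\tau(q_0g_i^2)$. By \eqref{omega}, \eqref{conc} and \eqref{small},
$$\sum_i\omega(ty_i)\leq6G+o(1)+4t^2\sum_i\tau(q_0g_i^2)+C\zeta G .$$
On the other hand, the scaling properties of the dual action show that
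$$t\,\Gamma_a(\theta_{\log t}(p),x)=\tau(p^\perp)+\sum_i\omega(ty_i(x)).$$
Hence, by Lemma \ref{gibbs}(ii) and \eqref{conc},
$$tG\leq G+\sum_i\bar w_i'+o(1)\leq55G+o(1)+36t^2\sum_i\tau(q_0g_i^2)+C\zeta G .$$
Recall that $t=60$ and $G\gtrsim1$. For small $\zeta$ and large $m$ we conclude that
\begin{equation}\label{mass}
\sum_i\tau(q_0g_i^2)\geq G/(9t^2).
\end{equation}

\textbf{Step 3: this contradicts the choice of $p$.} For every $x\in\A$, compress the spectral splitting of $y_i(x)$ by $p_0$ and use \eqref{omega}. We obtain
$$\omega(p_0y_i(x)p_0)\leq\omega(y_i(x))-\tau(q_0g_i(x)^2).$$
So Lemma \ref{gibbs}(ii), applied to the now fixed projection $p_0$, gives
$$\sum_i\int\tau(q_0g_i(x)^2)\,dQ(x)\leq\tau(q_0)+o(1).$$
Using \eqref{conc} on $\mathcal G$, and $\|\varphi_i(x)\|_{1,\tau}\leq1$ outside $\mathcal G$, we deduce that $\tau(q_0\Phi_1)\lesssim(\zeta+o(1))G$.

By \eqref{small} and \eqref{G}, $\tau(q_0)\leq m$, so $\|q_0\|_{\ell,\tau}\leq e$. Now \eqref{Phi} and H\"older's inequality yield $|\tau(q_0\Phi_2)|=o(1)G$ and $|\tau(q_0\Phi_3)|\lesssim\sqrt\zeta\,G$. Finally, $g_i^2\leq3\bar w_i\varphi_i(Y_i)$ by \eqref{conc}. Altogether,
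$$\sum_i\tau(q_0g_i^2)\lesssim(\sqrt\zeta+o(1))G,$$
which contradicts \eqref{mass} if $\zeta$ is small and $m$ is large.
\end{proof}

There are at most $m^{1/10}$ profiles. By \eqref{upper} and Lemma \ref{lower}, with probability at least $3/4$ we have
\begin{equation}\label{profiles}
R(a\circ\pi)\approx G_a\qquad\text{for all profiles $a$ and all permutations }\pi .
\end{equation}
We check that \eqref{profiles} implies the conclusions of (iii).

Let $1=a_1\geq a_2\geq\dots\geq a_k\geq0$. For $i\in I_j$, let $a_i'$ be the largest power of $B^{-1}$ not exceeding $\max\{a_{B^j},1/k\}$. Then $a'$ is a multiple of a profile, and
$$a_i'\leq a_i+1/k,\qquad a_i\leq Ba'_{\lceil i/B\rceil}.$$
The norm $R$ is monotone in the moduli of the coordinates, and the map $i\mapsto\lceil i/B\rceil$ is at most $B$-to-one. Therefore, for any permutations $\pi$ and $\pi'$,
$$R(a\circ\pi)\leq B^2\max_\sigma R(a'\circ\sigma)\lesssim R(a'\circ\pi')\leq R(a\circ\pi')+1\leq5R(a\circ\pi').$$
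In the last step we used $a_1=1$ and $\|X_i\|_1\geq1/4$. This proves the first claim of (iii).

Since $\A_0$ is of type $(\nu,\nu/\sqrt m)$ and the ellipsoids are Hilbert balls, we have
$$R(\mathbf 1)\leq\nu\sqrt k+k\nu/\sqrt m\leq2\nu\sqrt k .$$

The lower bound for $R(\mathbf 1)$ is trivial when $\nu=1$, so let $\nu\geq2$, and put $\rho=k^{-1}\E R(\mathbf 1)$. The vector $k^{-1/2}\mathbf 1$ is a profile, so \eqref{profiles} and \eqref{G} give $R(\mathbf 1)\gtrsim k\rho$. By Lemma \ref{ros}, there is a set of type $(12\rho\sqrt m,12\rho)$ whose $Q$-measure is at least $1/2$. By \eqref{atoms} and \eqref{sizes}, it has more than $e^{-\Delta}|\A_0|$ elements. Hence \eqref{minimal} forces $12\rho>\nu/(2\sqrt m)$, and $R(\mathbf 1)\gtrsim\nu k/\sqrt m$. This proves (iii), and with it Theorem \ref{measure}. \qed

\end{document}
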